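\documentclass[11pt,twoside]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Prob}{Prob}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tg}{T_{\mathrm{glob}}}
\newcommand{\Tl}{T_{\mathrm{loc}}}
\newcommand{\GHZ}{\mathrm{GHZ}}
\newcommand{\CZ}{\mathrm{CZ}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{On the duration of Rydberg blockade gates}
\author{Claude}
\date{Autonomous unpublished manuscript}

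\thanks{{\it Mathematics Subject Classification.} 81Q93, 30D15. December 2026.}

\begin{document}

\begin{abstract}
We prove that every permutation symmetric phase gate on $N$ Rydberg blockaded atoms is implemented exactly by a global laser pulse of duration $(8\pi+o(1))\sqrt N$, and that the constant $8\pi$ is optimal for almost every gate. We also show that the minimal duration is of order $\sqrt N$ for the gate which prepares GHZ states, and of order $\sqrt{\min\{N,\log(1/\eps)\}}$ for the $N$-qubit controlled-$Z$ gate with error $\eps$, even if the atoms are addressed individually.
\end{abstract}
\maketitle

\section*{Introduction}

In the Rydberg blockade regime, at most one of $N$ neighbouring atoms can be excited by a laser. A pulse which returns the atoms to their qubit states implements a diagonal unitary map, called a phase gate \cite{jaksch,levine}. The pulse is global if it is the same for all atoms, and then the phase depends only on the number $n$ of qubits in the state $1$. Jandura and Pupillo \cite{jandura} computed the shortest global pulses for the controlled-$Z$ gate on two and three atoms, and Evered et al.\ \cite{evered} continued the numerical search up to six atoms. Cao et al.\ \cite{cao} optimised the gate $\exp(i\pi n^2/2)$, which prepares Greenberger-Horne-Zeilinger (GHZ) states, and fitted its minimal duration by the power law $N^{0.59}$. Here we determine how these durations grow with $N$. In the following statement the maximal Rabi frequency is $1$, errors are measured in the worst case, and single-qubit phases may be corrected free of charge.

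\medskip
\textbf{Theorem.} (i) Every symmetric phase gate on $N$ atoms is implemented exactly by a global pulse of duration $8\pi\sqrt N+O(N^{1/3})$. For almost every sequence of phases, the shortest such pulse has duration $(8\pi+o(1))\sqrt N$.

(ii) The shortest global pulse for the GHZ gate has a duration between $(4\pi-o(1))\sqrt N$ and $(8\pi+o(1))\sqrt N$. If an error $N^{-k}$ with a fixed $k>0$ is permitted, its duration is $(4\pi+o(1))\sqrt N$.

(iii) The minimal duration of the $N$-qubit controlled-$Z$ gate with error $\eps\le 1/16$ is of order $\sqrt{\min\{N,\log(1/\eps)\}}$. It equals $(8+o(1))\sqrt{\log(1/\eps)}$ if $\eps\to0$ and $\log(1/\eps)=o(N)$. This holds for global pulses as well as for individually addressed atoms.
\medskip

Thus the exponent for the GHZ gate is $1/2$. The leading constants of the two particular gates in (ii) and (iii) at error exactly zero are not determined here.

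Time-optimal pulses have been studied by means of the Hamilton-Jacobi-Bellman equation \cite{fromonteil} and the maximum principle \cite{astolfi}, with concrete results for small $N$. For general $N$ there are exact protocols of duration linear in $N$ which address the atoms one by one \cite{isenhower}, and approximate protocols which address them simultaneously, see for example \cite{kinos}. We are not aware of earlier matching upper and lower bounds for large $N$. The dependence on $\eps$ in (iii) is the counterpart of the bound $\sqrt{N\log(1/\eps)}$ for quantum search due to Buhrman, Cleve, de Wolf and Zalka \cite{bcwz}.

A global pulse is the velocity of a plane curve, and the state with $n$ qubits equal to $1$ evolves like a sphere of radius $1/\sqrt n$ rolling along that curve. A gate therefore imposes closing conditions on a monodromy matrix at the spectral values $\sqrt1,\dots,\sqrt N$. The monodromy is entire in the spectral parameter, and its exponential type is at most half the duration. We obtain a converse from quantum signal processing \cite{lyc,gslw}, and this reduces our task to an interpolation problem. The difficulty is that the interpolating function is bounded by $1$ and has to attain this bound at all nodes. We cut off the Fourier transform of an explicit interpolant, and then restore both values and derivatives at the nodes by a finite-dimensional correction, a device used for closed curves in \cite[Sections~4 and 5]{kleinkilian2}. For individually addressed atoms there is no spectral parameter, and we use a propagation estimate instead.

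In section 1 we describe the model and the monodromy of a global pulse. Section 2 gives conditions under which an entire function occurs as an entry of a monodromy. In section 3 we solve the closing conditions, and in section 4 we prove the corresponding lower bounds, which completes (i) and (ii). Section 5 contains the proof of (iii).

\section{Pulses and their monodromy}

We use the model of \cite[Section~2.1]{jandura} with infinite blockade strength. Each atom has orthonormal states $|0\rangle,|1\rangle,|r\rangle$. Let $\calH\subset(\bbC^3)^{\otimes N}$ be the span of the words which contain the letter $r$ at most once, and let $P$ be the orthogonal projection onto the span of the words $x\in\{0,1\}^N$. A \emph{pulse} of duration $T$ consists of measurable functions $\Omega_1,\dots,\Omega_N:[0,T]\to\bbC$ with $|\Omega_j|\le1$. It is \emph{global} if all $\Omega_j$ equal one function $\Omega$. The Hamiltonian of a pulse is
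\[
H=\tfrac12(A+A^*)\quad\text{with}\quad A=\sum_{j=1}^N\Omega_j\,|r\rangle\langle1|_j\,P\,.
\]
We denote its propagator by $U(t,s)$, so that $\partial_tU=-iHU$ and $U(s,s)=1$, and we put $U=U(T,0)$. For $x\in\{0,1\}^N$ let $\calH_x$ be the span of $x$ and of the words obtained from $x$ by changing one letter $1$ into $r$. These subspaces are invariant and mutually orthogonal.

A \emph{phase gate} is a function $c:\{0,1\}^N\to\bbS^1$, regarded as a diagonal operator. A pulse \emph{implements $c$ with error $\eps$} if $\|U|x\rangle-c(x)|x\rangle\|^2\le4\eps$ for all $x$. Because the $\calH_x$ are orthogonal, this is equivalent to
\begin{equation}\label{eq:error}
\|U\psi-c\,\psi\|\le2\sqrt\eps\,\|\psi\|\quad\text{for all }\psi\in P\calH\,.
\end{equation}
Let $\Tl(c,\eps)$ be the infimum of the durations of all pulses which implement $x\mapsto e^{i\theta\cdot x}c(x)$ with error $\eps$ for some $\theta\in\bbR^N$. Let $\Tg(c,\eps)$ be the same infimum for global pulses and $\theta_1=\dots=\theta_N$. Clearly $\Tl\le\Tg$. All pulses that we construct have $\theta=0$, while our lower bounds hold for arbitrary $\theta$.

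A gate is \emph{symmetric} if $c(x)=c_n$ depends only on $n=x_1+\dots+x_N$, and $c_0=1$. Our two examples are
\[
\GHZ_N:\ c_n=i^{\,n^2}\qquad\text{and}\qquad \CZ_N:\ c_n=-1\ \text{ for }1\le n\le N\,.
\]
The second one becomes the usual controlled-$Z$ gate $\diag(1,\dots,1,-1)$ after changing its sign and exchanging $0$ and $1$ on every qubit.

For a global pulse and $n\ge1$, the vector $|x\rangle$ and the normalised sum of the other $n$ words in $\calH_x$ span an invariant plane. On this plane the evolution is $F(t,\sqrt n)$, where
\begin{equation}\label{eq:frame}
\tfrac{d}{dt}F=-\frac{i\lambda}{2}\begin{pmatrix}0&\overline\Omega\\ \Omega&0\end{pmatrix}F\,,\qquad F(0,\lambda)=1\,.
\end{equation}
We call $M(\lambda)=F(T,\lambda)$ the \emph{monodromy} of the pulse, and write $a=M_{11}$ and $b=M_{21}$.

Let $\calB_\sigma$ be the space of entire functions of exponential type at most $\sigma$ which are bounded on $\bbR$. By the Paley-Wiener theorem these are the bounded functions on $\bbR$ whose Fourier transform is supported in $[-\sigma,\sigma]$. For $f\in\calB_\sigma$ we denote by $\Re f$ also the element of $\calB_\sigma$ which equals the real part of $f$ on $\bbR$. We write $\sinc\lambda=\sin(\lambda)/\lambda$, and recall that $\sum_{m\in\bbZ}\sinc^2(\lambda+\pi m)=1$.

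\begin{remark}\label{R:monodromy}
The following facts are immediate from \eqref{eq:frame}.

{\rm(i)} $M$ is entire, $\|M(\lambda)\|\le e^{T|\Im\lambda|/2}$, and $M(\lambda)\in\mathrm{SU}_2$ for real $\lambda$. Hence $a,b\in\calB_{T/2}$, and on $\bbR$ we have $|a|^2+|b|^2=1$ and $\tr M=2\Re a$.

{\rm(ii)} The pulse implements a symmetric gate $c$ with error $\eps$ if and only if $1-\Re\bigl(\overline{c_n}\,a(\sqrt n)\bigr)\le2\eps$ for $1\le n\le N$. In this case $|a(\sqrt n)-c_n|\le2\sqrt\eps$.

{\rm(iii)} In particular, it implements $c$ exactly if and only if it satisfies the closing conditions $a(\sqrt n)=c_n$ for $1\le n\le N$.
\end{remark}

\section{Prescribing the monodromy}

\begin{lemma}\label{L:compact}
Consider a sequence of global pulses whose durations tend to $T$. Then a subsequence of their monodromies converges pointwise to the monodromy of a global pulse of duration $T$.
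\end{lemma}

\begin{proof}
Extend the pulses by zero to a common interval and pass to a weak-$*$ convergent subsequence in $L^\infty$. The limit $\Omega$ satisfies $|\Omega|\le1$ and vanishes after time $T$. For fixed $\lambda$ the solutions of \eqref{eq:frame} are uniformly Lipschitz in $t$, and each of their uniform limit points solves the integrated form of \eqref{eq:frame} for $\Omega$. That solution is unique, and the claim follows.
\end{proof}

We will use the following result of quantum signal processing \cite[Theorems~3, 4 and 5]{gslw}, which goes back to \cite{lyc}. Let $d$ be odd, and consider the products
\begin{equation}\label{eq:qsp}
Z_0\,W(s)\,Z_1\cdots W(s)\,Z_d\quad\text{with}\quad W(s)=\begin{pmatrix}\cos s&i\sin s\\ i\sin s&\cos s\end{pmatrix}
\end{equation}
and constant diagonal matrices $Z_j\in\mathrm{SU}_2$. Let $p$ be an odd complex polynomial of degree at most $d$ with $|p|\le1$ on $[-1,1]$.
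\begin{itemize}
\item[(a)] If $p$ is real, then the upper left entry of some product \eqref{eq:qsp} has real part $p(\cos s)$ for all $s\in\bbR$.
\item[(b)] If $|p|\ge1$ on $[1,\infty)$, then the upper left entry of some product \eqref{eq:qsp} equals $p(\cos s)$ for all $s\in\bbR$.
\end{itemize}
If in addition $p(1)=1$, then in both cases $Z_0\cdots Z_d=1$. Then \eqref{eq:qsp} is a product of $d$ conjugates of $W(s)$ by diagonal matrices. For $s=\tau\lambda$ it is therefore the monodromy of a piecewise constant global pulse of duration $2\tau d$.

\begin{proposition}\label{P:realise}
Let $f\in\calB_\sigma$ be even, with $f(0)=1$ and $|f|\le1$ on $\bbR$.
\begin{itemize}
\item[(i)] If $f$ is real on $\bbR$, then there is a global pulse of duration $2\sigma$ with $\Re a=f$.
\item[(ii)] Suppose that $f$ is integrable and that
\[
\frac{1-\Re f(\lambda)}{\lambda^2}=\int_\bbR h(k)\,e^{ik\lambda}\,dk
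\]
with a continuous, compactly supported function $h\ge0$. Then there is a global pulse of duration $2\sigma$ with $a=f$.
\end{itemize}
\end{proposition}

\begin{proof}
We may assume that $f$ is integrable also in (i): otherwise we treat $f(\lambda)\sinc^2(\rho\lambda)$ and apply Lemma~\ref{L:compact} for $\rho\to0$. Thus $f(\lambda)=\int e^{ik\lambda}\,d\mu(k)$ with a finite, even, complex measure $\mu$ on $[-\sigma,\sigma]$, which is real in case (i).

We approximate $f$ by a variant of the Levitan polynomials. For $\tau>0$ let $I_\tau$ denote piecewise linear interpolation in the variable $k$ at the odd multiples of $\tau$, and put
\[
f_\tau(\lambda)=\int I_\tau[e^{ik\lambda}]\,d\mu(k)=\int I_\tau[\cos k\lambda]\,d\mu(k)\,.
\]
Then $f_\tau\to f$ pointwise as $\tau\to0$. Let $d$ be the least positive odd integer with $\tau d\ge\sigma$. As $f_\tau$ is a linear combination of the functions $\cos(j\tau\lambda)$ with odd $j\le d$, we have $f_\tau(\lambda)=p(\cos\tau\lambda)$ with an odd polynomial $p$ of degree at most $d$. Moreover $p(1)=f(0)=1$, and $p$ is real in case (i).

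The function $e^{-ik\lambda}I_\tau[e^{ik\lambda}]$ is $2\tau$-periodic in $k$, and its Fourier coefficient at $e^{i\pi mk/\tau}$ is $(-1)^m\sinc^2(\tau\lambda+\pi m)$. For real $\lambda$ this gives
\[
f_\tau(\lambda)=\sum_{m\in\bbZ}(-1)^m\sinc^2(\tau\lambda+\pi m)\,f(\lambda+\pi m/\tau)\,,
\]
and hence $|p|\le1$ on $[-1,1]$.

The hypothesis in (ii) says that $\Re\mu=\delta_0+h''$ as distributions. Therefore $\int\varphi\,d\Re\mu\ge\varphi(0)$ for all smooth convex $\varphi$, and by mollification for all convex $\varphi$. For real $y$ the function $\varphi=I_\tau[\cosh ky]$ is convex with $\varphi(0)\ge1$. It follows that $\Re p(\cosh\tau y)\ge1$, so $|p|\ge1$ on $[1,\infty)$.

Now (a) respectively (b) yields a global pulse of duration $2\tau d$ with $\Re a=f_\tau$ respectively $a=f_\tau$. We let $\tau\to0$ and apply Lemma~\ref{L:compact}.
\end{proof}

The positivity required in (ii) can be enforced by a rapid oscillation near $\lambda=0$, where there are no closing conditions.

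\begin{lemma}\label{L:bump}
Let $g\in\calB_\sigma$ be even and integrable with $g(0)=0$, let $m\ge2$ be an even integer, and let
\[
\chi(\lambda)=\cos(\sigma'\lambda)\,\sinc^m\lambda\quad\text{with}\quad\sigma'\ge\sigma+\frac1\pi\int_\bbR\frac{|g(\lambda)|}{\lambda^2}\,d\lambda\,.
\]
If $|\chi+g|\le1$ on $\bbR$, then there is a global pulse of duration $2(\sigma'+m)$ with $a=\chi+g$.
\end{lemma}

\begin{proof}
We have $\chi(\lambda)=\int\cos(t\lambda)\,d\nu(t)$, where $\nu$ is the law of $\sigma'$ plus a sum of $m$ independent variables uniformly distributed on $[-1,1]$. Since
\[
\frac{1-\cos t\lambda}{\lambda^2}=\frac12\int_\bbR(|t|-|k|)_+\,e^{ik\lambda}\,dk\,,
\]
we obtain $(1-\chi)/\lambda^2=\int h_0(k)e^{ik\lambda}dk$, where by Jensen's inequality
\[
h_0(k)=\tfrac12\int(|t|-|k|)_+\,d\nu(t)\ge\tfrac12(\sigma'-|k|)_+\,.
\]
The function $\Re g/\lambda^2$ is integrable and lies in $\calB_\sigma$. So it equals $\int h_1(k)e^{ik\lambda}dk$ with a real continuous function $h_1$ supported in $[-\sigma,\sigma]$, and $|h_1|\le\frac1{2\pi}\int|g|\lambda^{-2}d\lambda\le\frac12(\sigma'-\sigma)$. Hence $h_0-h_1\ge0$, and Proposition~\ref{P:realise}(ii) applies to $\chi+g\in\calB_{\sigma'+m}$.
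\end{proof}

\section{The closing conditions for symmetric gates}

In the variable $z=\lambda^2$ the nodes are the integers. A frequency $\omega$ in $z$ corresponds to the frequency $2\omega\lambda$ in $\lambda$, and the next lemma makes this precise. We write $O(R^{-\infty})$ for a quantity which is $O(R^{-k})$ for every $k$, and $\|\cdot\|_{C^2}$ for the supremum on $\bbR$ of a function and its first two derivatives. Let $\Lambda_\sigma$ be a Fourier multiplier with a smooth, even symbol with values in $[0,1]$, which is $1$ for $|k|\le\sigma-1$ and $0$ for $|k|\ge\sigma$. It maps even integrable functions to even integrable elements of $\calB_\sigma$.

\begin{lemma}\label{L:cutoff}
Let $0<\omega\le2\pi$ and $s\in[-R,R]$, and let $E$ be entire with $|E(z)|\le2(1+|z|)\,e^{\omega|\Im z|}$. Put
\[
\varphi(\lambda)=E(\lambda^2-s)\,e^{-(\lambda^2-s)^2/\sqrt R}\quad\text{and}\quad\sigma=2\omega\sqrt R+R^{1/3}\,.
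\]
Then $\|\varphi-\Lambda_\sigma\varphi\|_{C^2}=O(R^{-\infty})$ as $R\to\infty$, uniformly in $\omega$, $s$ and $E$.
\end{lemma}

\begin{proof}
Let $\lambda=x\pm iR^{-1/4}$, and write $\lambda^2-s=u+iv$. Then $x^2\le R+1+|u|$, and so
\[
|v|=2|x|R^{-1/4}\le2R^{1/4}+(1+|u|)R^{-3/4}\,.
\]
For large $R$ it follows with an absolute constant $C$ that
\[
|\varphi(\lambda)|\le2(1+|u|+|v|)\,e^{\omega|v|+(v^2-u^2)/\sqrt R}\le CR^{1/4}\,e^{2\omega R^{1/4}-u^2/(2\sqrt R)}\,.
\]
The integral of $e^{-u^2/(2\sqrt R)}$ over $x\in\bbR$ is $O(\sqrt R)$, because $u\ge x^2/2$ for $|x|\ge2\sqrt R$. As $\varphi$ decays rapidly in horizontal strips, we may shift the contour of its Fourier integral to one of these two lines. This gives
\[
|\widehat\varphi(k)|\le C'R\,\exp\bigl(-R^{-1/4}(|k|-2\omega\sqrt R)\bigr)\,.
\]
Hence the integral of $(1+k^2)|\widehat\varphi(k)|$ over $|k|\ge\sigma-1$ is at most a fixed power of $R$ times $\exp(-R^{1/12})$.
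\end{proof}

\begin{proposition}\label{P:exact}
Every symmetric gate $c$ on $N$ atoms is implemented exactly by a global pulse of duration $8\pi\sqrt N+O(N^{1/3})$, with an absolute implied constant.
\end{proposition}

\begin{proof}
We may assume that $N$ is large, since further closing conditions can always be added. All estimates below are uniform in $c$. Put
\[
\sigma=4\pi\sqrt N+N^{1/3},\qquad\sigma'=\sigma+3\,,\qquad m=2\lceil N^{1/3}\rceil\,,
\]
and $\chi(\lambda)=\cos(\sigma'\lambda)\sinc^m\lambda$. For $|\lambda|\ge\frac12$, the function $\chi$ and its first two derivatives are uniformly $O(N^{-\infty})$.

Let $K(z)=\sinc^2(\pi z)\,e^{-z^2/\sqrt N}$. We let $(n,j)$ run through $\{1,\dots,N\}\times\{0,1\}$ and the additional index $(0,0)$, and define functions and linear forms by
\[
\varphi_{n,j}(\lambda)=(\lambda^2-n)^jK(\lambda^2-n)\,,\qquad\eta_{n,0}(f)=f(\sqrt n)\,,\qquad\eta_{n,1}(f)=\frac{f'(\sqrt n)}{2\sqrt n}\,.
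\]
We have $K(0)=1$ and $K'(0)=0$, and $K$ has double zeros at the other integers. Therefore the forms $\eta_{n,j}$ are dual to the functions $\varphi_{n,j}$. In particular $\Phi=\sum_{n=1}^Nc_n\varphi_{n,0}$ satisfies $\Phi(\sqrt n)=c_n$ and $\Phi'(\sqrt n)=0$ for $1\le n\le N$. For real $\lambda$ let $\rho(\lambda)$ be the distance from $\lambda^2$ to $\{1,\dots,N\}$. From $\sum_{n\in\bbZ}\sinc^2(\pi(z-n))=1$ we obtain the two bounds
\begin{align}
|\Phi(\lambda)|&\le e^{-\rho^2/\sqrt N}\le1-\frac{\min\{\rho^2,1\}}{2\sqrt N}\,,\label{eq:margin}\\
|\Phi(\lambda)|&\le1-\sinc^2(\pi\lambda^2)\le\frac{\pi^2\lambda^4}{3}\,.\label{eq:origin}
\end{align}

We look for $g=\sum\gamma_{n,j}\,\Lambda_\sigma\varphi_{n,j}$ such that $f=\chi+g$ satisfies
\begin{equation}\label{eq:hermite}
f(0)=1\,,\qquad f(\sqrt n)=c_n\,,\qquad f'(\sqrt n)=0\qquad\text{for }1\le n\le N\,.
\end{equation}
This is a linear system of size $2N+1$ for the numbers $\gamma_{n,j}$. By Lemma~\ref{L:cutoff} with $R=N$ and $\omega=2\pi$, its matrix differs from the identity by $O(N^{-\infty})$. Its right hand side differs from $(\eta_{n,j}(\Phi))$ by $O(N^{-\infty})$. So the system has a solution, and this solution satisfies
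\[
g(0)=0\quad\text{and}\quad\|g-\Phi\|_{C^2}=O(N^{-\infty})\,.
\]

We show that the even function $f$ is bounded by $1$ on $\bbR$. On $[\frac12,\infty)$, the difference $f-\Phi$ and its first two derivatives are $O(N^{-\infty})$, and by \eqref{eq:hermite} it has double zeros at $\sqrt1,\dots,\sqrt N$. Since $|\lambda-\sqrt n|\le|\lambda^2-n|$, we have there
\[
|f-\Phi|\le O(N^{-\infty})\,\min\{\rho^2,1\}\,,
\]
and \eqref{eq:margin} gives $|f|\le1$. Now let $|\lambda|\le\frac12$. The even function $g-\Phi$ vanishes at $0$, so \eqref{eq:origin} gives $|g|\le(\pi^2/12+O(N^{-\infty}))\lambda^2\le\lambda^2$. As $|\chi|\le e^{-m\lambda^2/6}\le1-\lambda^2$ for $m\ge12$, we again have $|f|\le1$.

Finally $|g|\le2$ on $\bbR$, and thus $\int|g|\lambda^{-2}d\lambda\le9<3\pi$. By Lemma~\ref{L:bump} there is a global pulse of duration $2(\sigma'+m)$ with $a=f$. It satisfies the closing conditions by \eqref{eq:hermite}.
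\end{proof}

The phases of the GHZ gate are interpolated by a function of type $\pi$ in $z$, instead of $2\pi$. If a small error is permitted, this halves the duration.

\begin{proposition}\label{P:ghz}
There is a global pulse of duration $4\pi\sqrt N+O(N^{1/3})$ which implements $\GHZ_N$ with error $O(N^{-\infty})$.
\end{proposition}

\begin{proof}
The function $E(z)=\cos^2(\pi z/2)+i\sin^2(\pi z/2)$ satisfies $E(n)=i^{\,n^2}$ and $|E(z)|\le2e^{\pi|\Im z|}$, and it is bounded by $1$ on $\bbR$. Let $R=N+N^{1/3}$ and
\[
w(z)=\bigl(\pi\sqrt R\bigr)^{-1/2}\int_{-R}^Re^{-(z-s)^2/\sqrt R}\,ds\,.
\]
Then $0\le w\le1$ on $\bbR$, and $w=1+O(N^{-\infty})$ on $[0,N]$. Put $\varphi(\lambda)=E(\lambda^2)\,w(\lambda^2)$ and $\sigma=2\pi\sqrt R+R^{1/3}$. We apply Lemma~\ref{L:cutoff} with $\omega=\pi$ to the translates of $E$ and integrate over $s$. This shows that $\Lambda_\sigma\varphi-\varphi=O(N^{-\infty})$ uniformly on $\bbR$. Dividing $\Lambda_\sigma\varphi$ by a constant $1+O(N^{-\infty})$, we obtain an even integrable $\psi\in\calB_\sigma$ with $|\psi|\le1$ on $\bbR$ and $\psi(\sqrt n)=i^{\,n^2}+O(N^{-\infty})$ for $n\le N$.

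Let $m=2\lceil N^{1/3}\rceil$ and $g=(1-\sinc^m\lambda)\,\psi\in\calB_{\sigma+m}$. Then $|g|\le\min\{1,m\lambda^2\}$, so $\int|g|\lambda^{-2}d\lambda\le4\sqrt m$. Define $\chi$ as in Lemma~\ref{L:bump} with $\sigma'=\sigma+m+2\sqrt m$. At every real point $\chi+g$ is a convex combination of $\cos(\sigma'\lambda)$ and $\psi(\lambda)$, and so it is bounded by $1$. For $\lambda\ge1$ it equals $\psi+O(N^{-\infty})$. The claim follows from Lemma~\ref{L:bump} and Remark~\ref{R:monodromy}(ii).
\end{proof}

\section{Lower bounds for global pulses}

Near $\lambda=\sqrt N$ the nodes are almost equidistant. We rescale the monodromy there, and then use a standard uniqueness theorem.

\begin{lemma}\label{L:rescale}
Let $\omega>0$, and let $(c_n)$ be a sequence in $\bbS^1$ with $c_0=1$. Suppose that for each $N$ in an infinite set, a global pulse of duration at most $4\omega\sqrt N$ implements $(e^{in\theta_N}c_n)_{n\le N}$ with error $\eps_N$, where $\eps_N\to0$ and $\theta_N\to\theta$. Let $n_N$ be integers with
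\[
n_N/N\to1\,,\qquad N-n_N\to\infty\,,\qquad c_{n_N+j}\to d_j\ \text{ for all }j\in\bbZ\,.
\]
Then there are entire functions $u,v$ bounded by $e^{\omega|\Im z|}$, such that $|u|^2+|v|^2=1$ on $\bbR$ and $u(j)=e^{ij\theta}d_j$ for all $j\in\bbZ$.
\end{lemma}

\begin{proof}
Substitute $\lambda=\sqrt{n_N}+z/(2\sqrt{n_N})$ into $e^{-in_N\theta_N}a$ and into $b$. By Remark~\ref{R:monodromy}(i) the resulting functions of $z$ are bounded by $\exp(\omega\sqrt{N/n_N}\,|\Im z|)$. By Montel's theorem they converge locally uniformly along a subsequence, and we call the limits $u$ and $v$. The node $\sqrt{n_N+j}$ corresponds to a value of $z$ which tends to $j$, so Remark~\ref{R:monodromy}(ii) gives the value $u(j)$.
\end{proof}

\begin{lemma}\label{L:unique}
Let $f$ be entire with $|f(z)|\le C(1+|z|)^2e^{\omega|\Im z|}$. If $f$ vanishes to order at least $k$ at every integer and $\omega<k\pi$, then $f=0$.
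\end{lemma}

\begin{proof}
The entire function $f(z)/\sin^k(\pi z)$ is $O(|z|^2)$ on the circles of half-integer radius about $0$, and hence is a polynomial. It tends to $0$ along the imaginary axis.
\end{proof}

\begin{theorem}\label{T:generic}
Let $c_0=1$, let $c_1,c_2,\dots$ be independent and uniformly distributed on $\bbS^1$, and let $c^{(N)}=(c_n)_{n\le N}$. Almost surely, we have for every sequence $0\le\eps_N\to0$
\[
\Tg(c^{(N)},\eps_N)=(8\pi+o(1))\sqrt N\,.
\]
The supremum of $\Tg(c,0)$ over all symmetric gates on $N$ atoms has the same asymptotics.
\end{theorem}

\begin{proof}
By Proposition~\ref{P:exact} it suffices to prove the lower bound for $c^{(N)}$. Fix $L$ and a non-empty open set $V\subset(\bbS^1)^{2L+1}$. The probability that no block of $2L+1$ consecutive phases with indices in $[N-\sqrt N,N]$ lies in $V$ decays exponentially in $\sqrt N$. By the Borel-Cantelli lemma such a block almost surely exists for all large $N$. Using a countable base, we obtain this for all $L$ and $V$ simultaneously. On this event, a diagonal choice yields integers $n_N$ as in Lemma~\ref{L:rescale} for every prescribed sequence $(d_j)_{j\in\bbZ}$ in $\bbS^1$.

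Suppose that the lower bound fails. Then there are pulses as in Lemma~\ref{L:rescale} with some $\omega<2\pi$, where $\theta_N\to\theta$ is achieved by passing to a subsequence. We prescribe $d_0=-1$ and $d_j=e^{-ij\theta}$ for $j\ne0$. The function $1-\Re u$ is non-negative on $\bbR$ and vanishes at all integers $j\neq0$, so these zeros are at least double. Lemma~\ref{L:unique} with $k=2$ shows that $z^2(1-\Re u)$ vanishes identically. This contradicts $u(0)=-1$.
\end{proof}

\begin{theorem}\label{T:ghz}
We have $(4\pi-o(1))\sqrt N\le\Tg(\GHZ_N,0)\le(8\pi+o(1))\sqrt N$. If $\eps_N\to0$ and $\eps_N\ge N^{-k}$ for some fixed $k$, then
\[
\Tg(\GHZ_N,\eps_N)=(4\pi+o(1))\sqrt N\,.
\]
\end{theorem}

\begin{proof}
The upper bounds are Propositions~\ref{P:exact} and \ref{P:ghz}. If one of the lower bounds fails, then Lemma~\ref{L:rescale} applies with some $\omega<\pi$ and with even integers $n_N$, so that $d_j=i^{\,j^2}$. Then $v$ vanishes on $\bbZ$, and $v=0$ by Lemma~\ref{L:unique}. Hence $u(z)\overline{u(\bar z)}=1$ for all $z$, and $u$ has no zeros. Being of exponential type with $u(0)=1$, it has the form $e^{\beta z}$. Thus $u(1)u(-1)=1$, whereas Lemma~\ref{L:rescale} gives $u(1)u(-1)=d_1d_{-1}=-1$.
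\end{proof}

\section{The controlled-$Z$ gate}

For $\CZ_N$ the closing conditions read $\tr M(\sqrt n)=-2$, so only the trace needs to be prescribed.

\begin{proposition}\label{P:cz}
There is a global pulse of duration less than $4\pi\sqrt N$ which implements $\CZ_N$ exactly. For $0<\eps<1$ there is a global pulse of duration $8\sqrt{\log(1/\eps)}$ which implements $\CZ_N$ with error $\eps$ for all $N$ at once.
\end{proposition}

\begin{proof}
Let $f\in\calB_\sigma$ be as in Proposition~\ref{P:realise}(i), and apply the corresponding pulse twice. The new pulse has duration $4\sigma$, and its monodromy $M^2$ satisfies $\frac12\tr M^2=2f^2-1$. By Remark~\ref{R:monodromy} it implements $\CZ_N$ with error $\max_{1\le n\le N}f(\sqrt n)^2$.

For the first statement we take $f(\lambda)=\prod_{n=1}^N\cos\bigl(\pi\lambda/(2\sqrt n)\bigr)$, whose type is $\frac\pi2\sum_{n\le N}n^{-1/2}<\pi\sqrt N$.

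For the second statement let $\ell=\log(1/\eps)$. We take $f(\lambda)=g(\lambda^2)$ with the confluent hypergeometric function
\[
g(z)={}_1F_1(z;1;-\ell)=\sum_{k\ge0}\frac{(z)_k\,(-\ell)^k}{(k!)^2}\,,\qquad(z)_k=z(z+1)\cdots(z+k-1)\,.
\]
Then $g(0)=1$. For $0<t<1$ the binomial series gives $|(z)_k|/k!\le t^{-k}(1-t)^{-|z|}$, so that $|g(z)|\le(1-t)^{-|z|}e^{\ell/t}$. Choosing $t=\sqrt{\ell/|z|}$ for large $|z|$, we see that $f$ has type at most $\sigma=2\sqrt\ell$. For $z>0$, termwise integration of the series of the Bessel function $J_0$ gives
\[
g(z)=\frac1{\Gamma(z)}\int_0^\infty J_0\bigl(2\sqrt{\ell s}\bigr)\,s^{z-1}e^{-s}\,ds\,,
\]
and hence $|f|\le1$ on $\bbR$. For integers $n\ge1$, Kummer's transformation gives $g(n)=e^{-\ell}L_{n-1}(\ell)$ with the Laguerre polynomial $L_{n-1}$. The classical inequality $|L_{n-1}(\ell)|\le e^{\ell/2}$ \cite[(7.21.3)]{szego} now shows that $f(\sqrt n)^2\le e^{-\ell}=\eps$.
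\end{proof}

In the rest of this section pulses need not be global. The first of the next two lemmas is a form of the hybrid argument of \cite{bbbv}. It will show that most single-qubit phases are small. The second one uses exponential weights in the manner of Combes and Thomas \cite{combes}.

\begin{lemma}\label{L:hybrid}
Let $\alpha(x)=\langle x|U|x\rangle$ for a pulse of duration $T$, and let $e_j$ be the $j$-th unit vector. Then we have for all $x\in\{0,1\}^N$
\[
\sum_{j:\,x_j=1}|\alpha(x)-\alpha(x-e_j)|^2\le T^2/4\,.
\]
\end{lemma}

\begin{proof}
Let $v_0,\dots,v_N$ be the standard basis of $\bbC^{N+1}$. We embed $\calH_x$ into $\bbC^{N+1}$ by sending $x$ to $v_0$, and the word with $r$ in place $j$ to $v_j$. The Hamiltonian becomes $H_x=\frac12\sum_jx_j(\Omega_jv_jv_0^*+\overline{\Omega_j}v_0v_j^*)$, and we call its propagator $U_x$. For $y=x-e_j$, Duhamel's formula reads
\[
\alpha(x)-\alpha(y)=-i\int_0^T\bigl\langle U_y(t,T)v_0,\,(H_x-H_y)\,U_x(t,0)v_0\bigr\rangle\,dt\,.
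\]
The vector $U_y(t,T)v_0$ is orthogonal to $v_j$, so the integrand is bounded by $\frac12|\langle v_j,U_x(t,0)v_0\rangle|$. The claim follows from the Cauchy-Schwarz inequality by summing over $j$.
\end{proof}

\begin{lemma}\label{L:propagation}
Let $J$ be a set of $m$ atoms, and let $X=\sum_{j\in J}X_j$ with $X_j=|0\rangle\langle1|_j+|1\rangle\langle0|_j$. Then we have for every pulse and all $\kappa\ge0$
\[
\|e^{-\kappa X}\,U(t,s)\,e^{\kappa X}\|\le\exp\bigl(\tfrac12|t-s|\sqrt m\,\sinh\kappa\bigr)\,.
\]
\end{lemma}

\begin{proof}
The operator $X$ preserves $\calH$ and commutes with $P$. For $j\in J$ we have
\[
e^{-\kappa X}|r\rangle\langle1|_j\,e^{\kappa X}=\cosh\kappa\,|r\rangle\langle1|_j+\sinh\kappa\,|r\rangle\langle0|_j\,,
\]
and for $j\notin J$ the operator $|r\rangle\langle1|_j$ commutes with $X$. Hence the skew-Hermitian part of $e^{-\kappa X}He^{\kappa X}$ is $\frac12\sinh\kappa\,(B-B^*)$ with $B=\sum_{j\in J}\Omega_j|r\rangle\langle0|_jP$. We have $B^*B=\sum_{j\in J}|\Omega_j|^2|0\rangle\langle0|_jP\le m$. Since $B=(1-P)BP$, it follows that $\|B-B^*\|=\|B\|\le\sqrt m$. Gronwall's inequality completes the proof.
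\end{proof}

We prove the lower bound for a sign change at an arbitrary word $x_*$. It therefore covers $\CZ_N$ and all gates obtained from it by exchanging $0$ and $1$ on some qubits. The test vector in the proof corresponds to the dual polynomial for the AND function of Bogdanov, Mande, Thaler and Williamson \cite{bmtw}. We write $S_m$ for a sum of $m$ independent, uniformly distributed signs.

\begin{proposition}\label{P:lower}
Let $x_*\in\{0,1\}^N$, $\phi\in\bbR$ and $\theta\in\bbR^N$. Suppose that a pulse of duration $T$ implements $c(x)=e^{i(\phi+\theta\cdot x)}(1-2\delta_{x,x_*})$ with error $\eps$, and put $\beta=T/\sqrt N+4\sqrt\eps$. Then we have for all integers $1\le m\le N/2$, all $\xi>0$ and all $0\le\kappa\le1$
\begin{equation}\label{eq:lower}
\Prob(S_m\ge\xi)\le\sqrt\eps+\exp\bigl(-\kappa(2\xi-1)+\tfrac14T\sqrt m\,\sinh\kappa+7\beta\kappa m\bigr)\,.
\end{equation}
\end{proposition}

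\begin{proof}
Let $x=(1,\dots,1)$ if this word differs from $x_*$, and $x=(0,1,\dots,1)$ otherwise. There are at least $N-1$ indices $j$ with $x_j=1$ and $x-e_j\ne x_*$. For each of them
\[
|e^{i\theta_j}-1|\le|\alpha(x)-\alpha(x-e_j)|+4\sqrt\eps\,.
\]
By Lemma~\ref{L:hybrid}, the $m$-th smallest of these differences of $\alpha$ is at most $T/(2\sqrt{N-m})\le T/\sqrt N$. So there is a set $J$ of $m$ atoms with $|e^{i\theta_j}-1|\le\beta$ for $j\in J$. We define $X$ as in Lemma~\ref{L:propagation}.

Let $D=e^{i\phi}\prod_jD_j$ with the unitary operators $D_j=1+(e^{i\theta_j}-1)|1\rangle\langle1|_j$. For $j\in J$ we have $\|e^{-\kappa X_j}D_je^{\kappa X_j}-D_j\|\le\beta(e^{2\kappa}-1)\le7\beta\kappa$, and the other factors commute with $X$. Hence $\|e^{-\kappa X}De^{\kappa X}\|\le e^{7\beta\kappa m}$. We split the pulse at half time and put
\[
G=\tfrac12\bigl(U(T/2,T)\,D-U(T/2,0)\bigr)\quad\text{and}\quad v=U(T/2,T)\,D\,|x_*\rangle\,.
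\]
Here $v$ is a unit vector in $\calH_{x_*}$. Lemma~\ref{L:propagation} gives
\begin{equation}\label{eq:weighted}
\|e^{-\kappa X}Ge^{\kappa X}\|\le\exp\bigl(\tfrac14T\sqrt m\,\sinh\kappa+7\beta\kappa m\bigr)\,,
\end{equation}
and \eqref{eq:error} takes the form
\begin{equation}\label{eq:rankone}
\bigl\|G\psi-\langle x_*|\psi\rangle\,v\bigr\|\le\sqrt\eps\,\|\psi\|\quad\text{for }\psi\in P\calH\,.
\end{equation}

Let $\Pi_+$ and $\Pi_-$ be the spectral projections of $X$ for $[\xi,\infty)$ and $(-\infty,1-\xi]$, and let $q=\Prob(S_m\ge\xi)$. We may assume $q>0$. The spectral measure of $X$ in a word is the law of $S_{m-1}$ if the word has an $r$ in a place in $J$, and otherwise it is the law of $S_m$. Therefore $\psi=\Pi_+|x_*\rangle\in P\calH$ satisfies $\langle x_*|\psi\rangle=\|\psi\|^2=q$, and $\|\Pi_-w\|^2\ge q$ for every word $w$. The words spanning $\calH_{x_*}$ differ in the presence or position of $r$, which $X$ preserves. So their images under $\Pi_-$ are orthogonal, and $\|\Pi_-v\|^2\ge q$. Now \eqref{eq:rankone} yields
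\[
q^{3/2}\le\sqrt{\eps q}+\|\Pi_-G\,\Pi_+\|\sqrt q\le\bigl(\sqrt\eps+e^{-\kappa(2\xi-1)}\|e^{-\kappa X}Ge^{\kappa X}\|\bigr)\sqrt q\,.
\]
Together with \eqref{eq:weighted} this is the claim.
\end{proof}

\begin{theorem}\label{T:cz}
There is a constant $\gamma>0$ such that for all $N\ge2$ and $0\le\eps\le1/16$, with $\ell=\log(1/\eps)\in(0,\infty]$,
\[
\gamma\sqrt{\min\{N,\ell\}}\le\Tl(\CZ_N,\eps)\le\Tg(\CZ_N,\eps)\le\min\bigl\{4\pi\sqrt N,\,8\sqrt\ell\,\bigr\}\,.
\]
If $\ell\to\infty$ and $\ell/N\to0$, then both durations equal $(8+o(1))\sqrt\ell$.
\end{theorem}

\begin{proof}
The upper bounds are Proposition~\ref{P:cz}. We first prove the asymptotic lower bound. Suppose that along a sequence with $\ell\to\infty$ and $\ell/N\to0$ there are admissible pulses of duration $T\le8t\sqrt\ell$, where $0<t<1$ is fixed. Fix $s\in(t,1)$, and apply Proposition~\ref{P:lower} with $x_*=0$, $\phi=\pi$ and
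\[
m=\bigl\lfloor\min\{\sqrt{N\ell},\,\ell^2\}\bigr\rfloor\,,\qquad\xi=s\sqrt{m\ell}\,,\qquad\kappa=\frac1{s-t}\sqrt{\frac\ell m}\,.
\]
Then $\ell/m\to0$, $m/N\to0$ and $\kappa\to0$. Moreover
\[
\beta\kappa m\le\frac{\ell}{s-t}\bigl(8\sqrt{m/N}+4\sqrt{\ell\eps}\bigr)=o(\ell)\,.
\]
So the exponent on the right of \eqref{eq:lower} is at most $\frac{-2s+2t}{s-t}\,\ell+o(\ell)=-2\ell+o(\ell)$, and the right hand side is at most $2e^{-\ell/2}$ for large $\ell$. On the other hand $\xi=o(m)$ and $\log m=o(\ell)$. Stirling's formula, applied to a single binomial coefficient, shows that the left hand side is at least $\exp(-s^2\ell/2-o(\ell))$. As $s<1$, this is a contradiction.

In particular there is $C\ge1$ such that $\Tl\ge7\sqrt\ell$ whenever $C\le\ell\le N/C$. Since $\Tl$ is non-decreasing in $\ell$, we obtain $\Tl\ge7\sqrt{\min\{N,\ell\}/C}$ whenever $\min\{N,\ell\}\ge C^2$. For the remaining cases a constant lower bound suffices. Consider two edges of the cube $\{0,1\}^N$ in the direction $e_1$, exactly one of which contains $0$. Across them $e^{i\theta\cdot x}\CZ_N(x)$ changes by $|e^{i\theta_1}+1|$ and $|e^{i\theta_1}-1|$ in absolute value. One of these numbers is at least $\sqrt2$, so Lemma~\ref{L:hybrid} gives $T/2\ge\sqrt2-4\sqrt\eps\ge\sqrt2-1$.
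\end{proof}

\begin{remark}
Individual addressing does not change the exponent for the GHZ gate either. Apply Lemma~\ref{L:hybrid} at the words $(1,\dots,1)$ and $(0,1,\dots,1)$. For each $j\ge2$ the target changes across the two edges in the direction $e_j$ by $|ie^{i\theta_j}-1|$ and $|ie^{i\theta_j}+1|$, and the squares of these numbers add up to $4$. The triangle inequality in $\bbC^{2(N-1)}$ then gives
\[
\Tl(\GHZ_N,\eps)\ge\bigl(2\sqrt2-8\sqrt\eps\bigr)\sqrt{N-1}\,.
\]
\end{remark}

\end{document}
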